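\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{remark}[theor]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\B{\mathcal{B}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\av}[1]{\langle #1\rangle_n}

\title[The sharp constant in Hadamard--Hayman convexity]{The sharp constant in the Hadamard--Hayman convexity theorem, and complex Khinchin families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hayman proved that, for a transcendental entire function, the second derivative of $\ln M(t)$ with respect to $\ln t$ has upper limit at least a positive absolute constant, and asked for the best such constant. We determine it: it is the number $0.2439\ldots$ given by an extremal problem for Jacobi's theta function with complex nome. We also find all the extremal functions, and show that for real coefficients the best constant is $1/4$.
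\end{abstract}

\maketitle

\section{Introduction}

Let $f(z)=\sum a_nz^n$ be entire, or just holomorphic in $\C^*=\C\setminus\{0\}$, and not identically zero, and let $M_f(t)=\max_{|z|=t}|f(z)|$. By Hadamard's three circles theorem, the function $h_f(x)=\ln M_f(e^x)$ is convex. Its convexity is measured by
\[
b_f(t)=\limsup_{\varepsilon\to0}\frac{h_f(x+\varepsilon)+h_f(x-\varepsilon)-2h_f(x)}{\varepsilon^2},\quad\text{for $t=e^x$}.
\]
Thus $b_f(t)=(t\,d/dt)^2\ln M_f(t)$ wherever this derivative exists, and $b_f=+\infty$ at the corners of $h_f$.

Hayman \cite{Hayman} discovered in 1966 that the convexity of $h_f$ cannot fade away. He showed that
\[
A_0:=\inf\Big\{\limsup_{t\to\infty}b_f(t):\ f\text{ entire and transcendental}\Big\}
\]
satisfies $0.18<A_0\le 1/4$, and raised the problem of finding $A_0$; see also Chapter~2 of \cite{HL}. Kjellberg \cite{Kjellberg} narrowed the range to $0.24<A_0<0.25$, which discarded the natural candidate $1/4$. For later work on $b_f$, see \cite{Abi,BG,Hilberdink,OU}. As far as we know, the value of $A_0$ has remained unknown.

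The number $1/4$ has a probabilistic meaning. If $a_n\ge0$ for all $n$, the weights $a_nt^n/f(t)$ form a family of probability distributions, the \emph{Khinchin family} of $f$ (see Rosenbloom \cite{Rosenbloom}), whose variance is $b_f(t)$. For these functions the best constant is $1/4$, by a theorem of Bo\u{\i}chuk and Gol'dberg \cite{BG}. Cant\'on, Fern\'andez, Fern\'andez and Maci\'a \cite{CFFM} derive this from the observation that a distribution on the integers whose mean is a half-integer has variance at least $1/4$.

In this paper we carry that point of view over to complex coefficients, and solve Hayman's problem. We prove, see Theorem \ref{th:entire}, that
\begin{equation}\label{eq:intro}
\frac1{A_0}=\max_{0<|s|\le1/6}\ \min\Bigg\{\Re\frac{\sum_{k\in\Z}s^{k^2}}{\sum_{k\in\Z}k^2s^{k^2}},\ \Re\frac{\sum_{k\in\Z}s^{k(k-1)}}{\sum_{k\in\Z}(k-\frac12)^2s^{k(k-1)}}\Bigg\}.
\end{equation}
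The maximum is attained at exactly two points, $s_*$ and $\overline{s_*}$. Numerically,
\[
A_0\approx0.243956\qquad\text{and}\qquad s_*\approx0.0363-0.0675\,i.
\]
The partial theta function $\sum_{n\ge0}s_*^{n^2}z^n$ is extremal. In fact, $f$ is extremal if and only if the quotients $a_{n-1}a_{n+1}/a_n^2$ converge to $s_*^2$ or to its conjugate. For real coefficients, of arbitrary signs, the best constant is again $1/4$ (Theorem \ref{th:real}).

Section \ref{sec:complex} introduces the mean and variance of the complex weights $a_nz^n/f(z)$, and contains the precise statements. In Section \ref{sec:variance} we compute the variance at those points of maximum modulus where the mean is an integer or a half-integer. An upper bound for $b_f$ becomes in this way an infinite system of inequalities for the quotients of the coefficients. Section \ref{sec:chains} solves the resulting extremal problem. To a first approximation, each quotient may sit near either of two conjugate values, and the main point is to show that each switch from one to the other has a small positive cost.

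Section \ref{sec:theta} shows, by means of the differential equation of $\wp$ and the maximum principle, that for the extremal theta function no other radii matter. Entire functions are dealt with in Section \ref{sec:entire}, and Section \ref{sec:questions} lists some questions.

\medskip
\noindent\textbf{Notation.} A \emph{monomial} in $z$ is a function $cz^n$ with $c\in\C$ and $n\in\Z$. A \emph{maximum point} of $f$ is a point $z\ne0$ with $|f(z)|=M_f(|z|)$. We write $\dot F(z)=zF'(z)$, and $\CT$ denotes the constant term of a Laurent series in $z$. The numerical inequalities in the proofs are evaluations of explicit expressions, and a pocket calculator suffices to check them. They give $0.2439<A_0<0.24397$; the approximate values displayed above are never used.

\section{Complex Khinchin families and Hayman's constant}\label{sec:complex}

\subsection{Mean and variance at maximum points}
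Let $f(z)=\sum_{n\in\Z}a_nz^n$ be holomorphic in $\C^*$. If $f(z)\ne0$, the complex weights $a_nz^n/f(z)$ add up to $1$, and their \emph{mean} and \emph{variance} are
\[
m_f(z)=\frac{zf'(z)}{f(z)}\qquad\text{and}\qquad V_f(z)=zm_f'(z)=\sum_{n\in\Z}(n-m_f(z))^2\,\frac{a_nz^n}{f(z)}.
\]
The first two derivatives of $\ln|f(te^{i\theta})|$ with respect to $\theta$ are $-\Im m_f$ and $-\Re V_f$.

Suppose that $|z|=t$ contains only one maximum point $z$, and that it is \emph{nondegenerate}, that is, $\Re V_f(z)>0$. Then the maximum points of the nearby circles form an analytic curve $e^{x+i\theta(x)}$, along which $h_f'=m_f$ and $h_f''=(1+i\theta')V_f$. Dividing by $V_f$ and taking real parts, we get
\begin{equation}\label{eq:bV}
\frac1{b_f(t)}=\Re\frac1{V_f(z)}.
\end{equation}

In general, by Schwarz's theorem on symmetric second derivatives, the bound $b_f(e^x)\le1/K$ holds in an interval if and only if $h_f(x)-x^2/(2K)$ is concave there. In that case, since $h_f$ is convex, $h_f'$ exists and is Lipschitz with constant $1/K$.

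\begin{lemma}\label{le:basic}
Assume that $b_f\le1/K$ in $(0,\infty)$. Let $z$ be a maximum point of $f$, and let $m=h_f'(\ln|z|)$. Then $m_f(z)=m$, either $V_f(z)=0$ or $\Re(1/V_f(z))\ge K$, and
\begin{equation}\label{eq:gauss}
|a_kz^k|\le|f(z)|\,e^{-K(k-m)^2/2},\quad\text{for each $k\in\Z$}.
\end{equation}
\end{lemma}

\begin{proof}
For every $w\in\C$ we have
\[
\ln|f(ze^w)|\le\ln|f(z)|+m\Re w+\frac{(\Re w)^2}{2K}.
\]
Cauchy's estimate on the circle $\Re w=K(k-m)$ gives \eqref{eq:gauss}. Expanding at $w=0$, we find that $m_f(z)=m$, and that $V=V_f(z)$ satisfies $\Re(V(1+i\tau)^2)\le1/K$ for all real $\tau$. If $V\neq0$, this forces $\Re V>0$, and the maximum over $\tau$ of the left side is $|V|^2/\Re V$.
\end{proof}

\subsection{The theta family}
For $0<|s|\le1/6$, let $\Theta_s(z)=\sum_{k\in\Z}s^{k^2}z^k$. Its mean is $0$ at $z=1$, and $1/2$ at $z=1/s$. The reciprocals of its variance at these two points, which we regard as functions of $y=1/(2s)$, are
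\[
G(y)=\frac{1+2s+2s^4+2s^9+\cdots}{2s+8s^4+18s^9+\cdots}\quad\text{and}\quad
H(y)=4\,\frac{1+s^2+s^6+s^{12}+\cdots}{1+9s^2+25s^6+49s^{12}+\cdots}.
\]
These are the two quotients in \eqref{eq:intro}. Define
\[
K_0=\sup_{|y|\ge3}\min\{\Re G(y),\Re H(y)\}.
\]
At $y=3.092+5.75i$ one finds $\Re G=4.0998\ldots$ and $\Re H=4.09905\ldots$, so that
\begin{equation}\label{eq:Klow}
K_0>4.099.
\end{equation}
Since $H(y)\to4$ as $y\to\infty$, the supremum is attained. We fix a point $y_*$ with $\Im y_*\ge0$ where it is attained, and put
\[
s_*=\frac1{2y_*}\qquad\text{and}\qquad q_*=s_*^2.
\]
We shall see in Section \ref{sec:chains} that $y_*$ is unique, that $q_*$ is not real, and that $K_0\le4.10002$.

\subsection{The value of Hayman's constant}
This is our main result.

\begin{theor}\label{th:entire}
Every transcendental entire function $f(z)=\sum_{n\ge0}a_nz^n$ satisfies
\[
\limsup_{t\to\infty}b_f(t)\ge\frac1{K_0}.
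\]
Moreover, the following are equivalent\textup{:}
\begin{enumerate}
\item[\textup{(a)}] equality holds\textup{;}
\item[\textup{(b)}] $a_n\ne0$ for large $n$, and $a_{n-1}a_{n+1}/a_n^2$ converges to $q_*$ or to $\overline{q_*}$\textup{;}
\item[\textup{(c)}] $f(z)=cz^N\prod_{k\ge1}(1-z/z_k)$, where $z_k/z_{k+1}$ converges to $q_*$ or to $\overline{q_*}$.
\end{enumerate}
In particular, $A_0=1/K_0$.
\end{theor}

Part (c) should be compared with Abi-Khuzam's description \cite{Abi} of the extremal functions with nonnegative coefficients, for which $z_k/z_{k+1}\to0$.

Theorem \ref{th:entire} will be obtained by rescaling from the following nonasymptotic statement.

\begin{theor}\label{th:laurent}
If $f$ is holomorphic in $\C^*$ and is not a monomial, then
\[
\sup_{t>0}b_f(t)\ge\frac1{K_0}.
\]
Equality holds if and only if $f(z)=c\,\Theta_s(z/\zeta)$, with $c,\zeta\in\C^*$ and $s\in\{s_*,\overline{s_*}\}$.
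\end{theor}

As a byproduct, the bound of Bo\u{\i}chuk and Gol'dberg, which is sharp by an example of Hayman \cite{Hayman}, extends to all real coefficients.

\begin{theor}\label{th:real}
If a transcendental entire function $f$ has real Taylor coefficients, then $\limsup_{t\to\infty}b_f(t)\ge1/4$.
\end{theor}

Series of theta type were used by Clunie and Hayman \cite{CH}, and with a complex parameter by He and Tang \cite{HT}, as examples in a different extremal problem, about the maximum term of an entire function.

\section{Variance and quotients of coefficients}\label{sec:variance}

Let $f$ be holomorphic in $\C^*$ and not a monomial. Let $n_-<n_+$ be the infimum and the supremum, possibly infinite, of $\{n:a_n\ne0\}$. An integer $n$ is \emph{interior} if $n_-<n<n_+$.

\subsection{A first bound for the quotients}
Suppose that $b_f\le1/K$ in $(0,\infty)$. Since $h_f(x)\ge\ln|a_n|+nx$ for all $n$, the continuous function $h_f'$ takes every value $m\in(n_-,n_+)$. For each such $m$ we choose a maximum point $z(m)$ with $h_f'(\ln|z(m)|)=m$.

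\begin{lemma}\label{le:rough}
Assume that $b_f\le1/K$ in $(0,\infty)$, with $K\ge4$. Put $R=0.175$ if $K\ge4.099$, and $R=0.2$ otherwise. For each interior $n$ we have $a_n\neq0$ and
\[
\Big|\frac{a_{n\pm1}}{a_n}\,z(n)^{\pm1}\Big|\le R.
\]
In particular, $q_n:=a_{n-1}a_{n+1}/a_n^2$ satisfies $0<|q_n|\le R^2$.
\end{lemma}

\begin{proof}
Use \eqref{eq:gauss} at $z(n)$. The weights add up to $1$, so the $n$-th one has modulus at least $1-2\sum_{k\ge1}e^{-Kk^2/2}>0$, while its two neighbours have modulus at most $e^{-K/2}$. The quotient of the latter bound by the former decreases with $K$. It is less than $0.186$ for $K=4$, and less than $0.174$ for $K=4.099$.
\end{proof}

\subsection{Normalized series}\label{sec:normalized}
We shall work with power series $P$ with real coefficients in the variables $(s_j)_{j\in\Z}$. A typical term of $P$ has a coefficient $c$, a total degree $d$, and a \emph{width} $\ell$, which is the difference between the largest and the smallest index of its variables. For $R>0$, the series with
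\[
\|P\|_R:=\sum|c|R^d<\infty
\]
form a Banach algebra, and $|P|\le\|P\|_R$ on sequences with $\sup|s_j|\le R$. Given such a sequence, $P_n$ denotes the value of $P$ at the shifted sequence $(s_{n+j})_{j\in\Z}$. Throughout,
\[
y_j=\frac1{2s_j}\qquad\text{and}\qquad Q=s_1^2+s_{-1}^2.
\]
Let
\[
F(z)=\sum_{k\in\Z}B_kz^k,\quad\text{where}\quad B_0=1\quad\text{and}\quad B_{\pm k}=s_0^k\prod_{j=1}^{k-1}s_{\pm j}^{2(k-j)}\quad\text{for $k\ge1$}.
\]
Observe that $B_{\pm k}$ has degree $k^2$ and width $k-1$.

Suppose that $a_n\ne0$ for all interior $n$. For these $n$, let $s_n$ be a square root of $q_n$, and let $\zeta_n=s_na_n/a_{n+1}$. For all other $n$, put $s_n=0$. Comparing coefficients, we see that
\begin{equation}\label{eq:normal}
f(\zeta_nz)=a_n(\zeta_nz)^nF_n(z),\quad\text{for $n$ interior},
\end{equation}
and that $\zeta_{n+1}/\zeta_n=1/(s_ns_{n+1})$ if $n+1$ is also interior. If $n_-$ is finite we set $\zeta_{n_-}=0$, and if $n_+$ is finite we set $\zeta_{n_+}=\infty$.

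\subsection{Integer mean}

\begin{lemma}\label{le:integer}
There is a series
\[
g=\big(1+\tfrac32s_0\big)Q+\tilde g
\]
such that the following holds for each $R\le0.2$. We have $\|\tilde g\|_R\le25R^5$, and the terms of $\tilde g$ have $d\ge5$ and $\ell\le d/2$. If\/ $\sup|s_j|\le R$, $s_0\ne0$, $|w|\le2.1R^3$ and $F'(e^w)=0$, then
\[
\frac1{V_F(e^w)}=1+y_0-g.
\]
\end{lemma}

\begin{proof}
Write $\varepsilon=R^3\le0.008$ and $C_k=B_k/s_0$. Then $\|C_k\|_R=R^{k^2-1}$ and $C_2+C_{-2}=s_0Q$. The equation $F'(e^w)=0$ reads
\begin{equation}\label{eq:fixed}
w=w-\sinh w-\frac12\sum_{|k|\ge2}kC_ke^{kw}.
\end{equation}
If $\|w\|_R\le2.1\varepsilon$, then
\begin{equation}\label{eq:small}
e^{2\|w\|_R}\le1+4.3\varepsilon,\quad \cosh\|w\|_R\le1+2.3\varepsilon^2,\quad\sum_{k\ge3}k^2R^{k^2-1}e^{k\|w\|_R}\le0.4\varepsilon^2.
\end{equation}
Hence the right side of \eqref{eq:fixed} maps the ball $\|w\|_R\le2.1\varepsilon$ into itself, with Lipschitz constant less than $0.04$. Its fixed point is obtained by iteration from $0$, so it is a series in the $C_k$, $|k|\ge2$, without constant term and independent of $R$. The same contraction works in $\C$. Therefore the number $w$ of the statement is the value of this series.

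Now put
\[
X=\cosh w-1+\frac12\sum_{|k|\ge2}k^2C_ke^{kw}\qquad\text{and}\qquad Y=\frac12\sum_{|k|\ge2}(k^2-1)C_ke^{kw}.
\]
Then $\sum k^2B_ke^{kw}=2s_0(1+X)$ and $F(e^w)=2s_0(1+X)+1-2s_0Y$. As the mean vanishes at $e^w$,
\[
\frac1{V_F(e^w)}=1+y_0-g,\qquad\text{with}\quad g=\frac{y_0X+Y}{1+X}.
\]
All the terms of $X$ are divisible by $s_0$, so $y_0X$ is a power series. From \eqref{eq:small},
\[
\|X-2s_0Q\|_R\le20\varepsilon^2\qquad\text{and}\qquad\|Y-\tfrac32s_0Q\|_R\le14\varepsilon^2.
\]
Thus $\|X\|_R\le4.16R^3$, $\|Y\|_R\le3.12R^3$ and $\|g\|_R\le2.8R^2$. Finally,
\[
\tilde g=y_0(X-2s_0Q)+\big(Y-\tfrac32s_0Q\big)-Xg
\]
has norm at most $(10+14R+11.7)R^5\le25R^5$. As this holds for all small $R$, its terms have $d\ge5$. Each $C_k$ involves $s_0$ and has width at most a third of its degree. Each term of $\tilde g$ is a multiple of a product of the $C_k$, perhaps divided by $s_0$, so $\ell\le(d+1)/3\le d/2$.
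\end{proof}

\subsection{Half-integer mean}
Here the variance can be computed as a residue. For $R\le0.175$, the sum of the norms of the coefficients of $F\mp2\dot F-1$ is at most $4R+8.01R^4<1$. So we may define the series
\[
U^\pm=\CT\frac{\pm4\dot F}{F\mp2\dot F}.
\]
Both vanish when $s_0=0$, and the substitution $s_j\mapsto s_{-j}$ interchanges them.

\begin{lemma}\label{le:half}
Let $f$ and $(s_j)$ be as in Section \textup{\ref{sec:normalized}}, with $\sup|s_j|\le0.175$, and let $n_-\le n<n_+$. If\/ $|\zeta_n|<|z_0|<|\zeta_{n+1}|$, $f(z_0)\ne0$ and $m_f(z_0)=n+1/2$, then $V_f(z_0)\ne0$ and
\[
\frac1{V_f(z_0)}=4+U_n^++U_{n+1}^-.
\]
\end{lemma}

\begin{proof}
Assume first that $n$ and $n+1$ are interior, and let $J=\dot f-(n+\frac12)f$. By \eqref{eq:normal},
\[
J(z)=-\tfrac12a_nz^n\,(F_n-2\dot F_n)(z/\zeta_n)=\tfrac12a_{n+1}z^{n+1}\,(F_{n+1}+2\dot F_{n+1})(z/\zeta_{n+1}).
\]
So $J$ has winding number $n$ on $|z|=|\zeta_n|$, and $n+1$ on $|z|=|\zeta_{n+1}|$. Hence $z_0$ is its only zero between these circles, and it is simple. The residue of $f(z)/(zJ(z))$ at $z_0$ is $1/V_f(z_0)$. The mean value of $f/J$ is $2+U_{n+1}^-$ on the outer circle and $-2-U_n^+$ on the inner one, and the formula follows.

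If $n=n_-$, use instead a small inner circle: $J$ has winding number $n$ on it, $f/J$ has mean value $-2$, and $U_n^+=0$. The case $n+1=n_+$ is symmetric.
\end{proof}

The main part of $U^\pm$ is $\Phi(y_0)$, where
\[
\Phi(y)=\frac83\Big(\Big(1+\frac3{y^2}\Big)^{-1/2}-1\Big)=\frac83\sum_{j\ge1}\binom{2j}j(-3)^js^{2j},\quad\text{for $y=\frac1{2s}$}.
\]
The next terms involve
\begin{align*}
\alpha(s)&=\sum_{j\ge0}144(j+1)\binom{2j+2}j(-3)^js^{2j+4},\\
\beta(s)&=-\sum_{j\ge0}\Big(48+\frac{80j}3\Big)\binom{2j+2}j(-3)^js^{2j+4}.
\end{align*}

\begin{lemma}\label{le:U}
We have
\[
U^\pm=\Phi(y_0)+\alpha(s_0)s_{\pm1}^2+\beta(s_0)s_{\mp1}^2+E^\pm,
\]
where the terms of $E^\pm$ have $d\ge8$ and $\ell\le d/4$. For $R\le0.175$,
\begin{gather*}
\|E^\pm\|_R\le\frac{135(1+2R)R^8}{(1-4R)^3},\\
\|U^\pm-\Phi(y_0)\|_R\le\eta(R):=\frac{192R^6}{(1-12R^2)^2}+\frac{135(1+2R)R^8}{(1-4R)^3}.
\end{gather*}
\end{lemma}

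\begin{proof}
It is enough to treat $U^+$. Let $F^\circ=1+s_0(z+1/z)$, $D=F-2\dot F$ and $D^\circ=F^\circ-2\dot F^\circ=1-s_0(z-3/z)$. Then
\[
\frac{\dot F}D-\frac{\dot F^\circ}{D^\circ}=\frac N{DD^\circ},\quad\text{where}\quad N=\sum_{|k|\ge2}B_kz^k\Big(k+(k-1)s_0z+(k+1)\frac{s_0}z\Big).
\]
If $N^\circ$ denotes the part of $N$ with $k=\pm2$, we obtain
\[
U^+=4\CT\frac{\dot F^\circ}{D^\circ}+4\CT\frac{N^\circ}{(D^\circ)^2}+4\CT\Big[\frac{N-N^\circ}{(D^\circ)^2}-\frac{N(D-D^\circ)}{D(D^\circ)^2}\Big].
\]
Expand $1/D^\circ$ and $1/(D^\circ)^2$ in powers of $s_0(z-3/z)$. By the binomial theorem, the first summand is $\Phi(y_0)$ and the second is $\alpha(s_0)s_1^2+\beta(s_0)s_{-1}^2$. The third summand is $E^+$. With norms summed over the powers of $z$, we have
\begin{gather*}
\|N\|_R\le4.01(1+2R)R^4,\qquad\|N-N^\circ\|_R\le6.1(1+2R)R^9,\\
\|D-D^\circ\|_R\le8.01R^4,\qquad\Big\|\frac1{D^\circ}\Big\|_R\le\frac1{1-4R},\qquad\Big\|\frac1D\Big\|_R\le\frac{1.03}{1-4R}.
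\end{gather*}
These give the bound for $E^+$, because $R(1-4R)\le1/16$ and $4(6.1/16+4.01\cdot8.01\cdot1.03)<135$. The terms of $E^+$ are multiples of products of the $B_k$, whence $\ell\le d/4$. Finally, $\binom{2j+2}j\le4^j$ gives $\|\alpha\|_R+\|\beta\|_R\le192R^4/(1-12R^2)^2$.
\end{proof}

\subsection{The two constraints}

\begin{defin}
Let $K\ge4.099$. A \emph{$K$-chain} is a sequence $(s_n)_{n\in\Z}$ with $\sup|s_n|\le0.175$, together with endpoints $n_-<n_+$ in $\Z\cup\{\pm\infty\}$, such that $s_n\ne0$ exactly when $n_-<n<n_+$, and
\begin{align}
\Re(1+y_n-g_n)&\ge K,\quad\text{for $n_-<n<n_+$},\label{eq:I}\\
\Re(4+U_n^++U_{n+1}^-)&\ge K,\quad\text{for $n_-\le n<n_+$}.\label{eq:II}
\end{align}
\end{defin}

\begin{prop}\label{pr:chain}
Let $f$, $K$ and $R$ be as in Lemma \textup{\ref{le:rough}}. The square roots $s_n$ of the $q_n$ can be chosen so that \eqref{eq:I} holds. If $K\ge4.099$, they form a $K$-chain.
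\end{prop}

\begin{proof}
Fix an interior $n$, and let $p_k=a_{n+k}z(n)^k/a_n$. By Lemma \ref{le:rough} and induction, $|p_{\pm k}|\le|p_{\pm1}|R^{k^2-1}$ for $k\ge1$. The mean at $z(n)$ is $n$, so $\sum kp_k=0$. This can be written as
\[
p_1(1+\varepsilon_+)=p_{-1}(1+\varepsilon_-),\quad\text{with $|\varepsilon_\pm|\le2.01R^3$}.
\]
Hence $p_1/p_{-1}=e^{2w}$ with $|w|\le2.1R^3$. Choose $s_n=p_1e^{-w}$. Then $s_n^2=p_1p_{-1}=q_n$ and $z(n)=\zeta_ne^w$, and \eqref{eq:I} follows from \eqref{eq:normal} and Lemmas \ref{le:basic} and \ref{le:integer}.

Since $h_f'$ is Lipschitz with constant $1/K$, the quantity $\ln|z(m)|$ increases by at least $K/2\ge2$ when $m$ increases by $1/2$. Therefore $|\zeta_n|<|z(n+\frac12)|<|\zeta_{n+1}|$ for $n_-\le n<n_+$. If $K\ge4.099$, Lemmas \ref{le:basic} and \ref{le:half} now give \eqref{eq:II}.
\end{proof}

Lemmas \ref{le:integer} and \ref{le:half} also apply to $\Theta_s$, for which $s_n=s$, $\zeta_0=1$ and $\zeta_1=s^{-2}$. They show that
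\begin{equation}\label{eq:diag}
G(y)=1+y-g\quad\text{and}\quad H(y)=4+U^++U^-,\quad\text{if $s_j=\frac1{2y}$ for all $j$}.
\end{equation}
In particular, the constant sequence $s_*$ is a $K_0$-chain.

\section{Chains}\label{sec:chains}

This section is devoted to the following rigidity result.

\begin{theor}\label{th:rigid}
The only $K_0$-chains are the constant sequences $s_*$ and $\overline{s_*}$.
\end{theor}

Because of \eqref{eq:diag}, this includes the uniqueness of $y_*$.

\subsection{Location of a chain}
Consider the rectangle
\[
\B=\{y:\ 3.08\le\Re y\le3.12,\ \ 5.18\le\Im y\le6.37\}.
\]

\begin{lemma}\label{le:location}
Every $K$-chain has $n_\pm=\pm\infty$, and for each $n$ either $y_n$ or $\overline{y_n}$ lies in $\B$. Moreover, $K\le4.10002$.
\end{lemma}

\begin{proof}
For $|y|>\sqrt3$ and $c=\Re y>0$, write $y=\sqrt3\sinh(a+i\vartheta)$, with $a>0$ and $|\vartheta|<\pi/2$, and put $v=1/\sinh^2a$. Then $\cos^2\vartheta=c^2v/3$ and $(1+3/y^2)^{-1/2}=\tanh(a+i\vartheta)$. It follows that
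\begin{gather}
\Re\Phi(y)=\psi(c,v):=\frac83\Big(\frac{\sqrt{1+v}}{1+c^2v^2/3}-1\Big),\notag\\
|y|^2\ge\frac3v\qquad\text{and}\qquad(\Im y)^2=(1+v)\Big(\frac3v-c^2\Big).\label{eq:cv}
\end{gather}
The function $\psi$ decreases with $c$. As a function of $v>0$, it increases up to $v=(\sqrt{4+9/c^2}-2)/3$ and then decreases. Call its maximum value $\mu(c)$; it is positive.

Let $\varphi_n=\Re\Phi(y_n)$, with $\varphi_n=0$ if $s_n=0$. Suppose that $\sup|s_n|\le R$, and that
\[
0<c\le3.099-2R^2-3R^3-25R^5.
\]
By \eqref{eq:I} and Lemma \ref{le:integer}, $\Re y_n\ge c$ for interior $n$, and so $\varphi_n\le\mu(c)$ for all $n$. By \eqref{eq:II} and Lemma \ref{le:U},
\begin{equation}\label{eq:pair}
\varphi_n+\varphi_{n+1}\ge K-4-2\eta(R),\quad\text{for $n_-\le n<n_+$}.
\end{equation}
Thus $\varphi_n\ge0.099-\mu(c)-2\eta(R)$ for each integer $n\in[n_-,n_+]$. We use this three times, with the following values.
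\[
\begin{array}{c|c|c|c|c}
R&c&\mu(c)\le&2\eta(R)\le&\varphi_n\ge\\\hline
0.175&3&0.0525&0.04&0.0065\\
0.114&3.06&0.0505&0.0013&0.0472\\
0.09&3.08&0.04988&0.00026&0.0488
\end{array}
\]

The first row applies by the definition of chain. It gives $\varphi_n>0$, so there is no finite endpoint. It also gives $|1+3/y_n^2|<1$, that is, $\Re(y_n^2)<-3/2$. Hence $|y_n|^2>2\cdot3^2+3/2$, and $|s_n|<0.114$.

Now the second row applies. Let $v_n$ be the value of $v$ at $y_n$. Since $\psi(3.06,0.096)<0.0471$, we have $v_n<0.096$. By \eqref{eq:cv}, $|y_n|^2>31.25$, and $|s_n|<0.09$.

So the third row applies. The three numbers $\mu(3.12)$, $\psi(3.08,0.063)$ and $\psi(3.08,0.087)$ are less than $0.0487$. Therefore $3.08\le\Re y_n<3.12$ and $0.063<v_n<0.087$, and \eqref{eq:cv} gives $5.18<|\Im y_n|<6.37$. Lastly, \eqref{eq:pair} gives $K\le4+2\cdot0.04988+0.00026$.
\end{proof}

In particular, $y_*\in\B$ and $K_0\le4.10002$.

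We record some bounds for $y\in\B$ and $s=1/(2y)$. The moduli and arguments of $y$ and of $y\pm i\sqrt3$ are monotone in each coordinate, so the first two lines need only be checked at the vertices:
\begin{equation}\label{eq:box}
\begin{gathered}
|y|>6,\qquad58^\circ<\arg y<65^\circ,\\
34.9<|y^2+3|<48.6,\qquad113^\circ<\arg(y^2+3)<126^\circ,\\
\Re s>0.0306,\qquad\Im s<-0.0633,\qquad\Im(s^2)<-0.0038.
\end{gathered}
\end{equation}
We have $\Phi'(y)=8(y^2+3)^{-3/2}$ and $\Phi''(y)=-24y(y^2+3)^{-5/2}$. In $\B$ we also have $|y^2+3|\le|y|^2\le|y^2+3|+3$. Thus $|\Phi''|>0.01$ and $|\arg\Phi''|<77^\circ$, and
\begin{equation}\label{eq:Phi}
0.0472<2|\Phi'|<0.0777,\qquad|\Phi''|<0.021,\qquad\Re\Phi''>0.0022\qquad\text{in $\B$}.
\end{equation}

\subsection{Comparison with the constant chain}
Fix a $K_0$-chain. Let $\hat y_n$ be the one of $y_n,\overline{y_n}$ which lies in $\B$, and put
\[
\hat s_n=\frac1{2\hat y_n},\qquad\delta_n=\hat y_n-y_*,\qquad
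\omega_n=\begin{cases}1,&\text{if $\Im y_n\,\Im y_{n+1}<0$},\\0,&\text{otherwise}.\end{cases}
\]
We have to prove that all the $\delta_n$ and $\omega_n$ vanish.

In what follows, $P$ is a real linear combination of the series $g$, $\tilde g$, $U^\pm$, $E^\pm$ and $\Phi(y_0)$. Thus $\|P\|_{1/10}<\infty$, and a term of degree $d$ involves only variables $s_j$ with $|j|\le d$. We denote by $\hat P_n$ the value of $P$ at $(\hat s_{n+j})_j$. We denote by $P_*$ and $P_*'$ the value and the derivative at $y=y_*$ of the restriction of $P$ to the constant sequences $1/(2y)$. Put
\[
[P]_k=\sum|c|\,d^k\,12^{-d}\quad\text{for $k=1,2$},\qquad\text{and}\qquad[P]_{\rm w}=2\sum|c|\,\ell\,12^{-d}.
\]
For a bounded sequence $(\chi_n)$, the symbol $\av\chi$ stands for an average $\sum_j\pi_j\chi_{n+j}$, where $\pi$ is a probability on $\Z$ with finite first moment. This probability may change from one occurrence to the next, but it never depends on $n$.

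\begin{lemma}\label{le:compare}
We have $|P_*'|\le[P]_1/6$, and
\begin{align}
|\Re(P_n-\hat P_n)|&\le[P]_{\rm w}\,\av\omega,\label{eq:c0}\\
|\hat P_n-P_*|&\le\tfrac16[P]_1\,\av{|\delta|},\label{eq:c1}\\
\Big|\hat P_n-P_*-\sum_jl_j\delta_{n+j}\Big|&\le\tfrac1{36}[P]_2\,\av{|\delta|^2},\label{eq:c2}
\end{align}
for certain constants $l_j$ with $\sum l_j=P_*'$ and $\sum|jl_j|<\infty$.
\end{lemma}

\begin{proof}
By summation, it suffices to consider a single term $\prod s_j^{d_j}$, with $\sum d_j=d$. Its modulus is at most $12^{-d}$ when all the $y_j$ lie in $\B$ or in its conjugate. If the $\ell$ values of $\omega$ between its first and last variables vanish, then $\hat P_n$ is $P_n$ or $\overline{P_n}$. This proves \eqref{eq:c0}.

Next, let $\phi(\tau)=\prod(2y_*+2\tau\delta_{n+j})^{-d_j}$, for $0\le\tau\le1$. As $\B$ is convex and $|y|>6$ in $\B$, logarithmic differentiation and the Cauchy--Schwarz inequality give
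\[
|\phi'|\le\frac{12^{-d}}6\sum_jd_j|\delta_{n+j}|\qquad\text{and}\qquad|\phi''|\le\frac{12^{-d}(d+1)}{36}\sum_jd_j|\delta_{n+j}|^2.
\]
Taylor's formula gives \eqref{eq:c1} and \eqref{eq:c2}, with $l_j=-d_js_*^d/y_*$. The bound for $P_*'$ is clear.
\end{proof}

Set
\[
E=E^++E^-\qquad\text{and}\qquad u=U^++U^--2\Phi(y_0)=(\alpha+\beta)(s_0)\,Q+E.
\]
Lemmas \ref{le:integer} and \ref{le:U} give
\[
\|\tilde g\|_{1/10}\le25\cdot10^{-5},\qquad\|u\|_{1/10}\le511\cdot10^{-6},\qquad\|E\|_{1/10}\le1500\cdot10^{-8},
\]
and the terms of these series have degrees at least $5$, $6$ and $8$, respectively. The sequence $d(5/6)^d$ is nonincreasing for $d\ge5$, and $d^2(5/6)^d<17$ for all $d$. Using also the bounds for the widths, we deduce that
\begin{equation}\label{eq:norms}
\begin{gathered}
{}[\tilde g]_{\rm w}\le[\tilde g]_1\le5.1\cdot10^{-4},\qquad[E]_{\rm w}\le\tfrac12[E]_1\le1.4\cdot10^{-5},\\
{}[g]_{\rm w}\le0.004,\quad[g]_1\le0.034,\quad[g]_2\le0.08,\quad[u]_1\le0.0011,\quad[u]_2\le0.009.
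\end{gathered}
\end{equation}

\begin{lemma}\label{le:lagrange}
We have $\Re G(y_*)=\Re H(y_*)=K_0$, and $H'(y_*)+\lambda G'(y_*)=0$ for a real number $\lambda$ with $0.046<\lambda<0.08$.
\end{lemma}

\begin{proof}
By \eqref{eq:diag}, $G'(y_*)=1-g_*'$ and $H'(y_*)=2\Phi'(y_*)+u_*'$. So \eqref{eq:Phi}, \eqref{eq:norms} and Lemma \ref{le:compare} give
\[
0.994<|G'(y_*)|<1.006\qquad\text{and}\qquad0.047<|H'(y_*)|<0.078.
\]
The point $y_*$ is an interior maximum of $\min\{\Re G,\Re H\}$. The two real parts are equal there, since otherwise we could increase the smaller one. The quotient $H'(y_*)/G'(y_*)$ is real and negative, since otherwise we could increase both.
\end{proof}

\subsection{Rigidity}
We now add up the constraints along the chain, with the multiplier $\lambda$.

\begin{proof}[Proof of Theorem \textup{\ref{th:rigid}}]
Call a real sequence \emph{telescopic} if it is a finite sum of sequences of the form
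\[
\sum_jc_j(\chi_{n+j}-\chi_n),\quad\text{with $\sum|jc_j|<\infty$},
\]
where $\chi_n$ is one of $\Re\delta_n$, $\Im\delta_n$, $|\delta_n|^2$, $\omega_n$ or $\Re(U_n^--U_*^-)$. These five sequences are bounded, so the sums over $|n|\le N$ of a telescopic sequence are bounded. If $\delta_n$ and $\omega_n$ tend to $0$ as $|n|\to\infty$, then so do all five, by \eqref{eq:c0} and \eqref{eq:c1}; in that case the sums tend to $0$ as $N\to\infty$, by dominated convergence. We write $\preceq$ for an inequality which holds for all $n$ after adding a telescopic sequence. For instance, $\av\omega\preceq\omega_n$.

Let
\[
\nu_n=\Re(1+y_n-g_n)-K_0\qquad\text{and}\qquad S_n=\Re(4+U_n^++U_n^-)-K_0.
\]
By \eqref{eq:I} and \eqref{eq:II}, we have $\nu_n\ge0$ and $0\preceq S_n$.

Take $P=u-\lambda g$. Lemma \ref{le:lagrange} says that $\nu_n$ and $S_n$ vanish for the constant chain $s_*$, and that $2\Phi'(y_*)+\lambda+P_*'=0$. Since $\Re\Phi(y_n)=\Re\Phi(\hat y_n)$, we get
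\begin{equation}\label{eq:main}
\begin{aligned}
S_n+\lambda\nu_n&=\Re\big(2\Phi(\hat y_n)-2\Phi(y_*)+\lambda\delta_n+P_n-P_*\big)\\
&=\Re(\Psi_n\delta_n^2)+\Re(\hat P_n-P_*-P_*'\delta_n)+\Re(P_n-\hat P_n),
\end{aligned}
\end{equation}
where $\Psi_n=2\int_0^1(1-\tau)\Phi''(y_*+\tau\delta_n)\,d\tau$ is an average of values of $\Phi''$ in $\B$. We bound the three terms on the right.

\smallskip
A. \emph{The first term.} Let $\xi_n=\Re\delta_n$. Since $\delta_n^2=-|\delta_n|^2+2\delta_n\xi_n$, the bounds \eqref{eq:Phi} give
\[
\Re(\Psi_n\delta_n^2)\le-0.0022|\delta_n|^2+0.042|\delta_n||\xi_n|\le-0.001|\delta_n|^2+0.4\,\xi_n^2.
\]
Now $\xi_n-\nu_n=\Re(g_n-g_*)$. By \eqref{eq:c0}, \eqref{eq:c1} and \eqref{eq:norms},
\[
|\xi_n-\nu_n|\le0.006\av{|\delta|}+0.004\av\omega.
\]
As $|\xi_n|\le0.04$ and $\nu_n\ge0$, we have $\xi_n^2\le0.08\nu_n+(\xi_n-\nu_n)^2$. Using Jensen's inequality and $0.032<\lambda$, we find that
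\[
0.4\,\xi_n^2\le\lambda\nu_n+3\cdot10^{-5}\av{|\delta|^2}+1.3\cdot10^{-5}\av\omega,
\]
and so
\begin{equation}\label{eq:A}
\Re(\Psi_n\delta_n^2)\preceq\lambda\nu_n-9.7\cdot10^{-4}|\delta_n|^2+1.3\cdot10^{-5}\omega_n.
\end{equation}

\smallskip
B. \emph{The second term.} We have $[P]_2\le0.009+0.08\lambda\le0.0154$. The sequence $\Re\sum_jl_j(\delta_{n+j}-\delta_n)$ is telescopic, so \eqref{eq:c2} gives
\begin{equation}\label{eq:B}
\Re(\hat P_n-P_*-P_*'\delta_n)\preceq4.3\cdot10^{-4}|\delta_n|^2.
\end{equation}

\smallskip
C. \emph{The third term.} This is the cost of switching between $\B$ and its conjugate. Write
\[
P=\kappa(s_0)\,(s_1^2+s_{-1}^2)+E-\lambda\tilde g,\qquad\text{with}\quad\kappa(s)=(\alpha+\beta)(s)-\lambda\big(1+\tfrac32s\big).
\]
For $|s|\le1/12$, the series for $\alpha$ and $\beta$ show that
\[
\Big|\frac{(\alpha+\beta)(s)}{96s^4}-1\Big|\le\sum_{j\ge1}\Big(1+\frac{11j}9\Big)12^{-j}<\frac14.
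\]
By \eqref{eq:box}, the argument of $\hat s_n^4$ lies between $100^\circ$ and $128^\circ$. Hence $\Im(\alpha+\beta)(\hat s_n)>0$, and $\Im\kappa(\hat s_n)>\frac32\cdot0.0633\,\lambda$.

If $\omega_n=0$, the real part of $\kappa(s_n)s_{n+1}^2-\kappa(\hat s_n)\hat s_{n+1}^2$ is zero. If $\omega_n=1$, it equals
\[
2\,\Im\kappa(\hat s_n)\,\Im(\hat s_{n+1}^2)<-3\cdot0.0633\cdot0.0038\,\lambda<-7\cdot10^{-4}\lambda.
\]
The same holds with $s_{n-1}$ and $\omega_{n-1}$ in place of $s_{n+1}$ and $\omega_n$. Applying \eqref{eq:c0} and \eqref{eq:norms} to $E-\lambda\tilde g$, we conclude that
\begin{equation}\label{eq:C}
\Re(P_n-\hat P_n)\preceq\big(-14\cdot10^{-4}\lambda+5.1\cdot10^{-4}\lambda+1.4\cdot10^{-5}\big)\omega_n\le-2.6\cdot10^{-5}\omega_n,
\end{equation}
because $\lambda>0.046$.

\smallskip
Insert \eqref{eq:A}, \eqref{eq:B} and \eqref{eq:C} in \eqref{eq:main}. The terms $\lambda\nu_n$ cancel, and since $0\preceq S_n$, we obtain
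\[
5\cdot10^{-4}|\delta_n|^2+10^{-5}\omega_n\preceq0.
\]
Summing over $|n|\le N$, we see first that $\sum_{n\in\Z}(|\delta_n|^2+\omega_n)$ converges. Thus $\delta_n$ and $\omega_n$ tend to $0$ as $|n|\to\infty$. Then the telescopic sums tend to $0$, and so $\sum_{n\in\Z}(|\delta_n|^2+\omega_n)=0$.
\end{proof}

\section{Maximum modulus of the theta function}\label{sec:theta}

In this section, $s=s_*$ and $\Theta=\Theta_s$. The number $K_0$ was defined by looking at just two circles. We now show that the other circles give nothing larger.

\begin{prop}\label{pr:theta}
We have $\max_{t>0}b_\Theta(t)=1/K_0$.
\end{prop}

Let $\rho=|s|$. By \eqref{eq:box}, $\rho<1/12$ and $\Re s>0.42\rho$. The identities
\begin{equation}\label{eq:sym}
\Theta(1/z)=\Theta(z)\qquad\text{and}\qquad\Theta(z/s^2)=(z/s)\,\Theta(z)
\end{equation}
reduce the study of $|\Theta|$ on the circles $|z|=t$ to the range $1\le t\le1/\rho$.

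\subsection{The curve of maximum points}

\begin{lemma}\label{le:unimodal}
For each $t>0$, the function $\theta\mapsto|\Theta(te^{i\theta})|^2$ has exactly two critical points modulo $2\pi$, a maximum and a minimum. Its second derivative vanishes at neither of them.
\end{lemma}

\begin{proof}
Let $1\le t\le1/\rho$. The function is $\sum_kc_ke^{ik\theta}$, where $c_k=\sum_js^{(j+k)^2}\bar s^{j^2}t^{2j+k}$. Separating the terms $j=0$ and $j=-1$ of $c_1$, we get
\[
|c_1|\ge\Re c_1\ge(t+1/t)(\Re s-1.01\rho^3)>0.82\rho.
\]
Also, $|c_k|\le\rho^{k^2/2}\sum\rho^{l^2/2}t^l$, where $l$ runs over the integers with the parity of $k$. This last sum is at most $2.01$ for $k$ even, and at most $1.1\rho^{-1/2}$ for $k$ odd. Hence
\[
\sum_{k\ge2}k^2|c_k|\le8.12\rho^2<0.68\rho\qquad\text{and}\qquad\sum_{k\ge2}k|c_k|<0.34\rho.
\]
All the critical points therefore lie in the two arcs where $|\sin(\theta+\arg c_1)|<0.42$. On these arcs, $|c_1\cos(\theta+\arg c_1)|>0.73\rho$. So the second derivative is negative throughout one arc and positive throughout the other, and each arc contains at most one critical point.
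\end{proof}

We use the variable $w=\ln z$, and write $m(w)$ and $V(w)$ for the mean and variance of $\Theta$ at $e^w$. Put $W=1/V$ and $L=-\ln s$, for any choice of the logarithm. By Lemma \ref{le:unimodal} and \eqref{eq:bV}, the maximum points form an analytic curve $w(x)=x+i\theta(x)$, along which
\begin{equation}\label{eq:curve}
\Im m(w(x))=0\qquad\text{and}\qquad\Re W(w(x))=\frac1{b_\Theta(e^x)}>0.
\end{equation}
Let $W_1$, $W_2$ and $W_3$ be the values of $W$ at $0$, $L$ and $\pi i$. The mean is real at these three points, so they are critical on their circles. By Lemma \ref{le:lagrange},
\[
\Re W_1=\Re W_2=K_0>0.
\]
Thus $z=1$ and $z=1/s$ are the maxima on their circles. Consequently $z=-1$ is a minimum, and $\Re W_3<0$.

\subsection{A maximum principle}

\begin{proof}[Proof of Proposition \textup{\ref{pr:theta}}]
By \eqref{eq:sym}, $m$ is odd, $m(w+2\pi i)=m(w)$ and $m(w+2L)=m(w)+1$. Jacobi's triple product,
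\begin{equation}\label{eq:triple}
\Theta(z)=\prod_{k\ge1}(1-s^{2k})(1+s^{2k-1}z)(1+s^{2k-1}/z),
\end{equation}
shows that $V=m'$ is a constant minus $\wp(w-L-\pi i)$, where $\wp$ is the Weierstrass function with periods $2L$ and $2\pi i$; see Chapters 20 and 21 of \cite{WW}. Therefore $W(w)=W(\tilde w)$ if and only if $\tilde w\equiv\pm w$ modulo the periods, and $(V')^2=-4\prod_{j=1}^3(V-1/W_j)$.

It follows that $\Lambda(W):=|\Im m|$ is a well-defined continuous function of $W\in\C^*$. Away from the $W_j$, the mean $m$ is locally a holomorphic function of $W$. Since $dW/dm=-V'/V^3$, it satisfies
\begin{equation}\label{eq:ode}
\Big(\frac{dm}{dW}\Big)^2=\frac1{\Pi(W)},\qquad\text{where}\quad\Pi(W)=-4W^3\prod_{j=1}^3\Big(1-\frac W{W_j}\Big).
\end{equation}

The arc $W(w(x))$, $0\le x\le\Re L$, joins $W_1$ to $W_2$. It is simple, because two different numbers of $[0,\Re L]$ are not congruent, even up to sign, modulo $2\Re L$. By \eqref{eq:curve}, it lies in $\Re W>0$, and $\Lambda$ vanishes on it. We have to show that it lies in $\Re W\ge K_0$.

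If it does not, some subarc has its endpoints on the line $\Re W=K_0$ and otherwise lies in the strip $0<\Re W<K_0$. Together with a segment of the line, it bounds a Jordan domain $\Omega$ contained in that strip. In $\Omega$, the function $\Lambda$ is locally the modulus of a nonconstant harmonic function. So its maximum over $\overline\Omega$ is positive, and is attained at an interior point $Z$ of the segment. This point is neither $W_1$ nor $W_2$, where $\Lambda=0$.

Near $Z$, choose the branch of $m$ with $\Im m=\Lambda$, and let primes denote derivatives with respect to $W=\xi+i\tau$. The domain $\Omega$ contains the points just to the left of $Z$. So, at $Z$,
\[
\Lambda_\tau=\Re m'=0,\qquad\Lambda_\xi=\Im m'\ge0\qquad\text{and}\qquad\Lambda_{\tau\tau}=-\Im m''\le0.
\]
By \eqref{eq:ode}, $m'(Z)=ic$ with $c>0$, and $m''=-m'\,\Pi'/(2\Pi)$. Thus
\[
\Lambda_{\tau\tau}(Z)=\frac c2\,\Re\Big(\frac3Z+\frac1{Z-W_1}+\frac1{Z-W_2}+\frac1{Z-W_3}\Big).
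\]
The second and third fractions are purely imaginary, while the first and the last have positive real part. Hence $\Lambda_{\tau\tau}(Z)>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{th:laurent}}]
Suppose that $b_f\le1/K_0$ in $(0,\infty)$. By \eqref{eq:Klow}, Proposition \ref{pr:chain} and Theorem \ref{th:rigid}, the sequence $(s_n)$ is constant, equal to $s_*$ or to $\overline{s_*}$. Then \eqref{eq:normal} with $n=0$ shows that $f$ has the stated form. Conversely, every function of that form has $\sup b_f=1/K_0$, by Proposition \ref{pr:theta} and conjugation.
\end{proof}

\section{Entire functions}\label{sec:entire}

\subsection{Rescaling}\label{sec:rescaling}
Let $f$ be entire and transcendental, and suppose that $\limsup_{t\to\infty}b_f(t)\le A<\infty$. Then $h_f'(x)$ is continuous for large $x$ and tends to $\infty$. For large $n$, choose $t_n\to\infty$ with $h_f'(\ln t_n)=n+1/2$, and put
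\[
f_n(z)=\frac{f(t_nz)}{M_f(t_n)\,z^n}.
\]
For each $\varepsilon>0$, on each bounded interval around $0$ and for $n$ large, the function $h_{f_n}(x)-(A+\varepsilon)x^2/2$ is concave, and
\[
\frac x2\le h_{f_n}(x)\le\frac x2+(A+\varepsilon)\frac{x^2}2.
\]
So $(f_n)$ is a normal family in $\C^*$, and each limit $\phi$ of a subsequence satisfies $b_\phi\le A$ in $(0,\infty)$ and $h_\phi'(0)=1/2$. In particular, $\phi$ is not a monomial.

\subsection{The constant and the extremal functions}

\begin{proof}[Proof of Theorem \textup{\ref{th:entire}}]
It suffices to prove that
\[
\limsup_{t\to\infty}b_f(t)\le1/K_0\ \Rightarrow\ \text{(b)}\ \Rightarrow\ \text{(c)}\ \Rightarrow\ \text{(a)}.
\]

Assume the first condition. By Theorem \ref{th:laurent}, every limit $\phi$ as above has nonzero coefficients, and its quotients are all equal to $q_*$ or all equal to $\overline{q_*}$. The quotients $q_n,q_{n+1}$ of $f$ are the quotients $q_0,q_1$ of $f_n$. Hence $a_n\ne0$ for large $n$, and the pair $(q_n,q_{n+1})$ approaches the set $\{(q_*,q_*),(\overline{q_*},\overline{q_*})\}$. Since $q_*\ne\overline{q_*}$ by \eqref{eq:box}, the sequence $(q_n)$ converges, and (b) holds.

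By conjugation, we may suppose from now on that the limits in (b) and (c) are $q_*$. Let $\Theta=\Theta_{s_*}$.

Assume (b). Then $\ln|a_n|\sim n^2\ln|s_*|$, so $f$ has order $0$, and by Hadamard's factorization theorem it is a monomial times a canonical product of genus $0$. For large $n$, choose square roots $s_n\to s_*$, and define $\zeta_n$ as in Section \ref{sec:normalized}. Then $\zeta_n/\zeta_{n+1}\to q_*$, and
\[
\frac{f(\zeta_nz)}{a_n(\zeta_nz)^n}\longrightarrow\Theta(z),\quad\text{locally uniformly in $\C^*$}.
\]
Indeed, for a fixed large $n_0$, the coefficients of $z^k$ with $n+k\ge n_0$ are bounded by $12^{-k^2}$ and tend to $s_*^{k^2}$. The terms of $f$ of degree less than $n_0$ are negligible against the term of degree $n_0$, since $\zeta_n\to\infty$. By \eqref{eq:triple} and Hurwitz's theorem, for large $n$ the function $f$ has exactly one zero in $|\zeta_n|\le|z|<|\zeta_{n+1}|$, and this zero is asymptotic to $-\zeta_n/s_*$. This gives (c).

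Assume (c). The function $f(-s_*z_nz)$ is a monomial times
\[
\phi_n(z)=\prod_{k\ge n}\Big(1+\frac{s_*z_n}{z_k}\,z\Big)\prod_{k<n}\Big(1+\frac{z_k}{s_*z_n}\,\frac1z\Big),
\]
so $b_f(|s_*z_n|t)=b_{\phi_n}(t)$. By \eqref{eq:triple} and dominated convergence, $\phi_n$ tends to a nonzero multiple of $\Theta$, locally uniformly in $\C^*$. Let $t$ range over a compact subinterval of $(0,\infty)$. By Lemma \ref{le:unimodal}, for large $n$ the function $\phi_n$ has a single maximum point on $|z|=t$, which is nondegenerate and tends to that of $\Theta$, uniformly in $t$. So \eqref{eq:bV} shows that $b_{\phi_n}\to b_\Theta$ locally uniformly. Since $|z_{n+1}/z_n|$ is bounded, we conclude that $\limsup_{t\to\infty}b_f(t)=\max b_\Theta=1/K_0$.
\end{proof}

\subsection{Real coefficients}

\begin{proof}[Proof of Theorem \textup{\ref{th:real}}]
If the statement fails, Section \ref{sec:rescaling} provides a function $\phi$ with real coefficients, with $h_\phi'(0)=1/2$, and with $b_\phi\le1/K$ for some $K>4$. By Proposition \ref{pr:chain} and Lemma \ref{le:integer}, $\Re y_n\ge3-\|g\|_{0.2}>0$ for each interior index $n$ of $\phi$. Hence the real number $q_n=1/(4y_n^2)$ is positive. So the nonzero coefficients of $\phi$ with indices of the same parity have the same sign, and one of the four functions $\pm\phi(\pm z)$ has nonnegative coefficients. We finish as in \cite{CFFM}: $b_\phi(1)$ is the variance of a probability distribution on $\Z$ with mean $1/2$, and so it is at least $1/4$. This is a contradiction.
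\end{proof}

\begin{remark}
The corners of $h_f$ have to be counted in the definition of $b_f$, for otherwise no positive constant would do. To see this, fix $\varepsilon\in(0,1)$, and let
\[
p(u)=C\Big(1-\frac\varepsilon2(1-u^2)\Big)\int_{-1}^u(1-v^2)^5\,dv,
\]
with $C$ such that $p(1)=1$. Then $p'(1)=\varepsilon$, the polynomial $p$ has a zero of order $6$ at $-1$, and $|p(u)|+|p(-u)|=1-\varepsilon(1-u^2)/2$ in $[-1,1]$. For a large integer $N$, define an entire function by
\[
f(e^w)=\sum_{k\ge1}e^{kN^2w-Nk^2}\,p\big((-1)^k\cosh(w-2k/N)\big).
\]
Let $w=x+i\theta$, with $x\ge1$. Relative to the largest exponential factor, all the terms but the two with $k$ nearest to $Nx/2$ contribute $O(N^4e^{-N})$, and so do their first two derivatives. On that scale, $|f(e^w)|\le1-(\varepsilon/2)\sin^2\theta+O(1/N)$, while the maximum modulus is at least $1-O(1/N)$. So $\sin\theta=O(N^{-1/2})$ at each maximum point. There, the quotient of one of the two main terms by the other is $O(N^{-2})$, together with its first two derivatives. Hence $V_f=\varepsilon+o(1)$ as $N\to\infty$, uniformly over these maximum points. The computation leading to \eqref{eq:bV} then gives $h_f''<2\varepsilon$, for $N$ large, at all $x\ge1$ outside a discrete set.
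\end{remark}

\section{Some questions}\label{sec:questions}

(1) By Theorem \ref{th:laurent}, $\sup_{t>0}b_f(t)>A_0$ for every entire function which is not a monomial. What is the infimum of this supremum?

\smallskip
(2) For nonnegative coefficients, infinitely many gaps of length $d$ between consecutive exponents force $\limsup_{t\to\infty}b_f(t)\ge d^2/4$; see \cite{BG,CFFM}. What is the best constant for complex coefficients when $d\ge2$?

\smallskip
(3) Are theta series also extremal in the problem on the maximum term studied in \cite{CH,HT}?

\end{document}
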